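\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\sH{\mathsf{H}}
\def\sK{\mathsf{K}}
\def\risk{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Bin}{Binomial}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Statistical Limits of Dependence Detection in Broken Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The broken sample problem asks whether two samples are dependent when the pairing between them has been lost. We give necessary and sufficient conditions for consistent detection and for detection better than guessing. They hold for all sample sizes, any number of hidden pairs, and any joint law, which may vary with the sample size. This extends the threshold conjectured by Bai and Hsing and proved by Jiao, Wu and Xu for samples of proportional size. When the hidden pairs cover a vanishing fraction of the larger sample, we also find the exact asymptotic risk and an explicit test attaining it. The proofs compare a broken sample with a sparse mixture, and the phase transition is then read from the large deviations of the normalized log-likelihood ratio.
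\end{abstract}

\section{Introduction}
Two files often describe some of the same individuals without any identifier saying which records belong together. Census linkage, de-anonymization and target tracking all produce such \emph{broken samples}, whose study goes back to DeGroot, Feder and Goel \cite{DFG,DG}. Before linking records, one wants to know whether the files are related at all. When can this be decided, and must the size of the overlap be known?

Formally, let \(Q\) be a probability measure on a product \(\mathcal X\times\mathcal Y\) of standard Borel spaces, with marginals \(\mu\) and \(\nu\), and let \(P=\mu\otimes\nu\). For \(1\le k\le m\le n\) we observe \(X_1,\dots,X_n\sim\mu\) and \(Y_1,\dots,Y_m\sim\nu\), and test
\begin{align}
H_0&: \text{all observations are independent},\label{eq:H0}\\
H_1&: (X_i,Y_j)\overset{iid}{\sim}Q\text{ for }(i,j)\in M,\text{ and all other observations are independent}.\label{eq:H1}
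\end{align}
Here \(M\subset[n]\times[m]\) is an unobserved, uniformly random matching with \(k\) edges. The spaces, \(Q\), \(m\) and \(k\) may all depend on \(n\). Write \(\PP_0,\PP_1\) for the two laws and \(\risk=1-\TV(\PP_0,\PP_1)\) for the least sum of Type I and Type II errors. Consistent tests exist when \(\risk\to0\), and no test improves on guessing when \(\risk\to1\).

The classical case has \(Q\) fixed and \(k=m=n\). Bai and Hsing \cite{BH} conjectured that consistent tests exist exactly when \(\chi^2(Q\|P)=\infty\) or the maximal correlation of \(Q\) is one. Jiao, Wu and Xu \cite{JWX} proved the conjecture and treated \(k=m\) proportional to \(n\). They also extended their results to high dimensions, with sharp thresholds for the Gaussian and Bernoulli models. In information theory the problem is known as the detection of correlated databases. The Gaussian model is studied in \cite{KN,Tamir,EH1}, its version with partial overlap in \cite{EH2}, and general features in \cite{PH}. A variant with a hidden linear dependence is treated in \cite{GWX}.

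To our knowledge, no necessary and sufficient condition was known for unbalanced samples (\(m=o(n)\)), for small overlaps (\(k=o(m)\)), or for general \(Q\) varying with \(n\), even with \(k=m=n\). The Bai--Hsing condition does not extend to these cases. For example, let \(X=Y\) be zero with probability \(1-n^{-2}\) and uniform on \([0,1]\) otherwise. Both of its alternatives hold, yet with high probability every observation is zero.

We settle all three cases. The starting point is the approach to sparse mixtures of Cai and Wu \cite{CW} and Kotekal \cite{Kotekal}. There, detectability is governed by the Hellinger distance from the null to the mixture, and Kotekal evaluates this distance on general spaces by a large deviation principle for the normalized log-likelihood ratio. Under (\ref{eq:H1}), each of the \(nm\) pairs \((X_i,Y_j)\) has the sparse mixture law \((1-\eps)P+\eps Q\) with \(\eps=k/(nm)\). These pairs are built from only \(n+m\) observations, so tensorization is unavailable. We show that it nevertheless gives the right Hellinger distance up to absolute constants. We then show that the dependence between pairs creates exactly one further route to consistent detection.

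Several tools are borrowed. The second moment formula in Lemma \ref{lem:repair} is a partial-overlap version of the calculations in \cite{BH,JWX}; see also \cite{EH2,PH}. Truncating a likelihood ratio is standard \cite{Ingster}, and statistics that sum over all pairs appear in \cite{Tamir,EH1,PH,JWX}. Deleting a maximal set of low conductance is a device from expander decompositions \cite{ST}.

\subsection*{Organization}
The main results are in Section \ref{sec:main}, and a test that adapts to \(k\) is in Section \ref{sec:HC}. Section \ref{sec:examples} computes explicit boundaries and Section \ref{sec:discussion} describes what remains open. Section \ref{sec:proofs} contains the proofs.

\subsection*{Notation}
We write \(a\wedge b\) and \(a\vee b\) for minimum and maximum, \(a_+=a\vee0\), and \([n]=\{1,\dots,n\}\). Let \(p,q\) be the densities of \(P,Q\) with respect to \(P+Q\), and put \(L=q/p\in[0,\infty]\). We do not assume \(Q\ll P\). The squared Hellinger distance is \(H^2(P,Q)=\int(\sqrt p-\sqrt q)^2\), so that \(H^2/2\le\TV\le H\) and \(H^2\le\chi^2\). The conditional law of \(Y\) given \(X=x\) under \(Q\) is \(Q_x\). The letter \(C\) denotes absolute constants. Throughout,
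\[
\eps=\frac{k}{nm},\qquad u=\frac km,\qquad \theta=\frac{k^2}{nm}\le\frac kn .
\]

\section{A sparse mixture perspective on broken samples}\label{sec:main}
\subsection{Preliminaries}
The first quantity is the one that would govern the problem if the \(nm\) pairs were independent.

\begin{definition}
Set
\[
\sH:=nm\,H^2\big(P,(1-\eps)P+\eps Q\big),\qquad
\sK:=\frac{k^2}{nm}\,E_Q\Big[L\wedge\frac{nm}{k}\Big].
\]
\end{definition}

Lemma \ref{lem:D} gives \((\sK-4)/16\le\sH\le3\sK\). Thus \(\sH\to\infty\) if and only if \(\sK\to\infty\), and \(\sK\) is often easier to compute.

The second quantity measures whether some event for \(X\) nearly coincides with an event for \(Y\). We identify a pair of measurable sets \(A\subset\mathcal X\), \(B\subset\mathcal Y\) with the subset \(S=A\sqcup B\) of the disjoint union \(\mathcal X\sqcup\mathcal Y\).

\begin{definition}
Put \(v(S)=\frac12(\mu(A)+\nu(B))\) and \(\partial_Q(S)=Q(A\times B^c)+Q(A^c\times B)\). Set
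\[
\Phi:=\inf_{0<v(S)\le1/2}\frac{\partial_Q(S)+1/n}{v(S)},\qquad \Gamma:=1-\frac kn+\Phi .
\]
\end{definition}

The term \(1/n\) discounts events that are too rare to occur in the sample. So \(\Gamma\) is small when almost all records are paired and \(X,Y\) nearly share an event that is observed many times.

\subsection{Main results}
The first two theorems are nonasymptotic and place no condition on \(Q\).

\begin{theorem}\label{thm:hellinger}
For all \(Q\) and all \(1\le k\le m\le n\),
\[
\frac{\sH}{2(9+\sH)}\le H^2(\PP_0,\PP_1)\le384\,\sH .
\]
\end{theorem}

\begin{theorem}\label{thm:strong}
For all \(Q\) and all \(1\le k\le m\le n\), we have \(\risk\le C(\sH^{-1}\wedge\Gamma^{1/3})\). Conversely, for each \(K\ge1\) there are \(c>0\) and \(k_0\), depending only on \(K\), such that \(\risk\ge c\) whenever \(\sH\le K\), \(\Gamma\ge1/K\) and \(k\ge k_0\).
\end{theorem}

\begin{corollary}\label{cor:main}
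Consider any sequence of problems (\ref{eq:H0})--(\ref{eq:H1}).
\begin{enumerate}[label=(\alph*)]
\item \(\risk\to1\) if and only if \(\sH\to0\).
\item If \(k\to\infty\), then \(\risk\to0\) if and only if \(\sH+\Gamma^{-1}\to\infty\).
\item If \(k\) is bounded, then \(\risk\to0\) if and only if \(Q(L\le Knm)\to0\) for every \(K\).
\end{enumerate}
\end{corollary}

Passing to subsequences, parts (b) and (c) cover every sequence. When \(\limsup k/n<1\), the condition in (b) is just \(\sH\to\infty\). In general \(\Gamma\) is needed: if \(X=Y\) is a fair bit and \(k=m=n\), then \(\sH\le6\), but comparing the numbers of ones in the two samples gives a consistent test.

For \(k=o(n)\) the comparison with a sparse mixture becomes exact. Let \(\PP_{\rm mix}\) be the law under which \(X=(X_1,\dots,X_n)\sim\mu^n\) and, given \(X\), the \(Y_j\) are i.i.d.\ from
\[
\nu_X:=(1-u)\,\nu+u\cdot\frac1n\sum_{i=1}^nQ_{X_i}.
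\]
The likelihood ratio of \(\nu_X\) to \(\nu\) is \(W(X,y):=1+\eps\sum_{i=1}^n(L(X_i,y)-1)\).

\begin{theorem}\label{thm:risk}
Suppose \(k\to\infty\), \(k=o(n)\) and \(\sH=O(1)\). Then \(\TV(\PP_1,\PP_{\rm mix})\to0\). The test that rejects when \(\prod_{j}W(X,Y_j)>1\), or when some factor is infinite, has error sum \(\risk+o(1)\). Moreover,
\[
\risk=E[1\wedge W_1W_2\cdots W_m]+o(1),
\]
where the \(W_j\) are independent copies of \(W(X,Y)\) with \((X,Y)\sim\mu^n\otimes\nu\).
\end{theorem}

This test needs \(nm\) evaluations of \(L\), whereas the exact likelihood ratio is a sum over all matchings. The assumption \(\sH=O(1)\) loses nothing, since \(\risk\le C/\sH\).

To locate the phase transition, we use the calibration
\begin{equation}\label{eq:cal}
m=n^{\alpha+o(1)},\qquad k=n^{\kappa+o(1)},\qquad 0<\kappa\le\alpha\le1,
\end{equation}
and hypotheses of the kind introduced in \cite{Kotekal}.

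\begin{theorem}\label{thm:ldp}
Assume (\ref{eq:cal}) and that \(P,Q\) are mutually absolutely continuous. Suppose that under \(P\) the variable \(\log L/\log n\) satisfies the large deviation principle at speed \(\log n\) with good rate function \(I\). Suppose also that \(E_PL^\gamma\le n^{O(1)}\) for some \(\gamma>1\). Define
\[
\kappa^*:=\inf_{t\in\R}\Big\{I(t)-t+\frac{(1+\alpha-I(t))_+}{2}\Big\}.
\]
If \(\kappa>\kappa^*\), then \(\sH\) grows at least as a positive power of \(n\) and \(\risk\to0\). If \(\kappa<\kappa^*\), then \(\risk\to1\).
\end{theorem}

\begin{remark}\label{rem:GE}
Suppose \(\Lambda(\lambda)=\lim\log E_PL^\lambda/\log n\) exists for all real \(\lambda\), and is lower semicontinuous, essentially smooth, and finite near \([0,2]\). By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the large deviation principle holds with \(I\) the convex conjugate of \(\Lambda\). Write \(x_+/2=\max_{0\le w\le1/2}wx\), exchange the infimum and maximum by the minimax theorem, and put \(\lambda=1/(1-w)\). This gives
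\begin{equation}\label{eq:renyi}
\kappa^*=\max_{1\le\lambda\le2}\frac{(\lambda-1)(1+\alpha)-\Lambda(\lambda)}{\lambda}.
\end{equation}
\end{remark}

\section{A Higher Criticism type statistic}\label{sec:HC}
The overlap \(k\) is usually unknown. For independent data, Higher Criticism \cite{DJ} adapts to the sparsity, and Gao and Ma \cite{GM} apply it to the level sets of the likelihood ratio. In a broken sample, a single record affects a whole row or column of pairs. We remove these effects by double centering. For \(g\in L^2(P)\), put
\[
\bar g(x,y):=g(x,y)-\int g(x,\cdot)\,d\nu-\int g(\cdot,y)\,d\mu+E_Pg,\qquad
T(g):=\sum_{i=1}^n\sum_{j=1}^m\bar g(X_i,Y_j).
\]
The map \(g\mapsto\bar g\) is an orthogonal projection in \(L^2(P)\) that annihilates constants. With \(J=\lceil\log_2(2nm)\rceil\) and \(A_j=\{L>2^j\}\), define
\[
\HC:=\max_{1\le j\le J}\frac{T(\mathbf 1_{A_j})}{\sqrt{1+nmP(A_j)}} .
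\]

\begin{proposition}\label{prop:HC}
The test that rejects when \(\HC>J\) is consistent whenever \(\sH/\log^3n\to\infty\). In particular, in the setting of Theorem \ref{thm:ldp} it is consistent for every \(\kappa>\kappa^*\).
\end{proposition}

\section{Examples}\label{sec:examples}
\subsection{A fixed joint law}
Let \(Q\) be fixed and \(k=m\) with \(m/n\to c>0\). Then \(\sK\to\infty\) if and only if \(E_QL=1+\chi^2(Q\|P)\) is infinite. By Lemma \ref{lem:cheeger}, \(\Gamma\to0\) if and only if \(c=1\) and the maximal correlation is one. Corollary \ref{cor:main} thus recovers the threshold of \cite{BH,JWX}.

For unbalanced samples, the tail of \(L\) enters. If \(k=m\to\infty\) and \(m=o(n)\), consistent tests exist if and only if
\[
\frac mn\,E_Q[L\wedge n]\to\infty .
\]
When \(Q(L>t)\) is of order \(t^{-\zeta}\) with \(0<\zeta<1\), this reads \(m/n^{\zeta}\to\infty\).

\subsection{Gaussian databases}
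Let \(X,Y\in\R^d\) be standard Gaussian vectors whose coordinate pairs are independent and bivariate normal with correlation \(\rho\). Calibrate the mutual information by
\[
\iota:=-\tfrac d2\log(1-\rho^2)=(r+o(1))\log n,\qquad r>0,
\]
and let \(\rho^2\to\varrho\in[0,1]\). Under \(Q\), \(\log L\) has the law of \(\iota+\frac\rho2(U-U')\) with \(U,U'\) independent \(\chi^2_d\) variables. Hence
\[
E_PL^{1+s}=E_QL^s=e^{s\iota}(1-s^2\rho^2)^{-d/2}\qquad\text{for }|s\rho|<1,
\]
and the moment is infinite otherwise.

For \(0<\varrho<1\), Remark \ref{rem:GE} gives
\[
\kappa^*=\max_{0\le s\le1}\frac{1}{1+s}\Big\{s(1+\alpha-r)-r\,\frac{\log(1-s^2\varrho)}{\log(1-\varrho)}\Big\}.
\]
For \(\varrho=0\), it applies with \(\Lambda(\lambda)=r\lambda(\lambda-1)\) and yields a rescaled Ingster--Donoho--Jin boundary,
\[
\kappa^*=\begin{cases}\frac{1+\alpha}2-r&\text{if }r\le\frac{1+\alpha}4,\\[2pt]
(\sqrt{1+\alpha}-\sqrt r)_+^2&\text{if }r>\frac{1+\alpha}4.\end{cases}
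\]
For \(\varrho=1\), which includes fixed \(d\), we compute \(\sK=kE_Q[1\wedge\eps L]\) directly. Under \(Q\) we have \(\log L/\log n\to r\) in probability, and \(\sK\le k\eps^sE_QL^s\) for each \(s\in[0,1)\). These facts give \(\sK=n^{\kappa-(1+\alpha-\kappa-r)_++o(1)}\), so the boundary is \(\kappa^*=(1+\alpha-r)_+/2\).

The untruncated second moment proves impossibility when \(\theta\chi^2(Q\|P)\to0\), that is, for \(\kappa<\frac{1+\alpha}2-r\). For \(k=m\) and \(\rho\to0\), this is sharp exactly when \(\alpha\ge1/3\). For \(\alpha<1/3\), the critical signal is instead \(r=(\sqrt{1+\alpha}-\sqrt\alpha)^2\).

\subsection{Discrete features}
Let \(Q=Q_0^d\), where \(Q_0\) is a fixed positive law on a product of two finite alphabets and \(d/\log n\to c\). Let \(R_\lambda\) be the R\'enyi divergence of order \(\lambda\) of \(Q_0\) from the product of its marginals. Then (\ref{eq:renyi}) becomes
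\[
\kappa^*=\max_{1\le\lambda\le2}\frac{\lambda-1}{\lambda}\,(1+\alpha-cR_\lambda).
\]

\section{Discussion}\label{sec:discussion}
Corollary \ref{cor:main} decides, for every sequence of broken sample problems, whether the risk tends to zero and whether it tends to one. Two further questions are not answered here.

\subsection{The limiting risk for proportional overlap}
Theorem \ref{thm:risk} requires \(k=o(n)\). When \(k\) is proportional to \(n\) and \(Q\) varies with \(n\), we do not identify the limits of \(\risk\) that lie strictly between zero and one.

\subsection{Three or more samples}
The direct analogue of Theorem \ref{thm:hellinger} fails for three fully matched samples of size \(n\). Let \((X,Y,Z)\) be uniform on the solutions of \(x+y+z=0\) modulo \(N\), with \(N\to\infty\) and \(N=o(n)\). The coordinates are pairwise independent, and the analogue of \(\sH\) is at most \(N/n\). Yet checking whether all observations sum to zero gives error sum \(1/N\). A criterion for three samples must account for such algebraic constraints.

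\section{Proofs}\label{sec:proofs}
\subsection{Useful results}
It is convenient to work with
\[
D:=k\int\frac{(q-p)^2}{q+p/\eps},\qquad \tau:=\frac2\eps,\qquad \ell_0:=L\wedge\tau,\qquad \eta_0:=1-E_P\ell_0 .
\]

\begin{lemma}\label{lem:D}
We have \(D/4\le\sH\le D\) and \(\sK/4-1\le D\le3\sK\). Furthermore,
\[
k\eta_0\le kQ(L>\tau)\le6D,\qquad \theta E_P(\ell_0-1)^2\le12D .
\]
\end{lemma}
\begin{proof}
We have \(\sH=k\eps\int(q-p)^2/(\sqrt p+\sqrt{(1-\eps)p+\eps q})^2\). The denominator lies between \(p+\eps q\) and \(4(p+\eps q)\), which proves the first claim.

Next, \(\sK=k\int q^2/(q\vee (p/\eps))\). The bounds \(q^2/2-p^2\le(q-p)^2\le q^2+p^2\) give \(\sK/4-\theta\le D\le\sK+\theta\). Here \(\theta\le1\), and Cauchy--Schwarz gives \(\sK\ge k/(1+1/\eps)\ge\theta/2\). This proves the second claim.

On \(\{L>\tau\}\) we have \(p\le p/\eps\le q/2\). There the integrand of \(D\), including the factor \(k\), is at least \(kq/6\), while \(\theta(\ell_0-1)^2p\le\theta\tau q=2kq\). On \(\{L\le\tau\}\) the integrand is at least \(\theta(L-1)^2p/3\). Since \(\eta_0=\int(q-\tau p)_+\), the remaining claims follow.
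\end{proof}

\begin{lemma}\label{lem:T}
For bounded \(g\), we have \(E_0T(g)=0\), \(\Var_0T(g)\le nmE_Pg^2\), and
\[
E_1T(g)=k(E_Qg-E_Pg),\qquad \Var_1T(g)\le8(nmE_Pg^2+kE_Qg^2).
\]
\end{lemma}
\begin{proof}
Under \(\PP_0\) the summands are centered and uncorrelated. Under \(\PP_1\), symmetry lets us take \(M=\{(i,i):i\le k\}\). Call each matched pair and each unmatched observation a unit; the units are independent.

A summand with \((i,j)\notin M\) involves two units and has conditional mean zero given either one. It is therefore uncorrelated with every other summand, except possibly the one indexed by \((j,i)\). Since \(P\) and \(Q\) have the same marginals, \(E_Q\bar g=E_Qg-E_Pg\). This gives the mean, and
\[
\Var_1T(g)\le kE_Q\bar g^2+2nmE_P\bar g^2 .
\]
Finally, \(E_Q\bar g^2\le3(E_Qg^2+2E_Pg^2)\) by Jensen's inequality, and \(k\le nm\).
\end{proof}

Truncating \(L\) changes the marginals, and the second moment formula needs them to be exact. The next lemma restores them by giving each discarded record an independent partner. Let \(\ell\ge0\) be bounded with \(\ell P\le Q\) as measures, and define
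\begin{equation}\label{eq:repair}
a(x)=1-\int\ell(x,\cdot)\,d\nu,\quad b(y)=1-\int\ell(\cdot,y)\,d\mu,\quad \eta=1-E_P\ell,\quad
\widehat L=\frac{\ell+a+b}{1+\eta}.
\end{equation}
Almost everywhere \(a,b\in[0,1]\), and both have mean \(\eta\). Hence \(\widehat Q=\widehat LP\) is a probability measure with marginals \(\mu,\nu\). Let \(\widehat\PP\) be the law (\ref{eq:H1}) with \(\widehat Q\) in place of \(Q\), and let \(\widehat Z=d\widehat\PP/d\PP_0\).

\begin{lemma}\label{lem:repair}
Let \(\chi=E_P(\ell-1)^2\), and let \(\widehat\rho\) be the maximal correlation of \(\widehat Q\). Then
\begin{equation}\label{eq:second}
E_0\widehat Z^2\le\sum_{j=0}^k(\theta\chi)^j,\qquad\text{and}\qquad
E_0\widehat Z^2\le\exp\Big(\frac{\theta\chi}{1-\theta\widehat\rho^{\,2}}\Big)\quad\text{if }\theta\widehat\rho^{\,2}<1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:risklower}
\risk\ge\frac{(1-\eta)^{2k}}{1+(1+\eta)^{2k}E_0\widehat Z^2}.
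\end{equation}
\end{lemma}
\begin{proof}
Put \(\xi=\widehat L-1=\bar\ell/(1+\eta)\). This kernel is centered in each variable. Its singular values \(s_1\ge s_2\ge\cdots\) satisfy \(s_1=\widehat\rho\) and \(\sum_is_i^2=E_P\xi^2\le\chi\).

For a matching \(F\), let \(\xi_F=\prod_{(i,j)\in F}\xi(X_i,Y_j)\). There are \(N_j=\binom nj\binom mj j!\) matchings of size \(j\), and each lies in \(M\) with probability \(\binom kj/N_j\). Therefore
\[
\widehat Z=\sum_{j=0}^k\frac{\binom kj}{N_j}\sum_{|F|=j}\xi_F .
\]
By centering, \(E_0\xi_F\xi_{F'}=0\) unless \(F,F'\) cover the same vertices. For fixed \(F\) of size \(j\), such \(F'\) correspond to permutations of \([j]\), and a cycle of length \(l\) contributes the factor \(\sum_is_i^{2l}\). By the cycle index formula, the sum over \(F'\) is \(j!\,h_j\), where \(\sum_jh_jz^j=\prod_i(1-zs_i^2)^{-1}\). Thus
\[
E_0\widehat Z^2=\sum_{j=0}^k\frac{\binom kj^2}{\binom nj\binom mj}\,h_j\le\sum_{j=0}^k\theta^jh_j .
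\]
The inequalities \(h_j\le\chi^j\) and \((1-x)^{-1}\le e^{x/(1-x)}\) give (\ref{eq:second}).

Let \(Z\) be the average over \(M\) of \(\prod_{(i,j)\in M}\ell(X_i,Y_j)\). Then \(Z\,\PP_0\le\PP_1\), \(E_0Z=(1-\eta)^k\) and \(Z\le(1+\eta)^k\widehat Z\). By Cauchy--Schwarz,
\[
(E_0Z)^2\le E_0[Z\wedge1]\,E_0[Z\vee Z^2]\le\risk\,(1+E_0Z^2),
\]
which proves (\ref{eq:risklower}).
\end{proof}

We use Cheeger's inequality in the form of Lawler and Sokal \cite{LS}. For a Markov kernel \(\Pi\) reversible with respect to a probability measure \(\pi\), the spectral gap lies in \([\mathsf c^2/8,\mathsf c]\), where
\[
\mathsf c=\inf_{0<\pi(S)<1}\frac{\int_S\Pi(z,S^c)\,\pi(dz)}{\pi(S)\pi(S^c)} .
\]

\begin{lemma}\label{lem:cheeger}
Let \(Q'\) have marginals \(\mu,\nu\) and maximal correlation \(\rho'\). Put \(\psi=\inf_{0<v(S)\le1/2}\partial_{Q'}(S)/v(S)\). Then \(\psi^2/32\le1-\rho'\le\psi\).
\end{lemma}
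\begin{proof}
The claim is immediate if both marginals are point masses. Otherwise, consider the chain on \(\mathcal X\sqcup\mathcal Y\) that changes sides according to the conditional laws of \(Q'\). It is reversible with respect to \(v\) and has spectral gap \(1-\rho'\). The flow out of \(S\) is \(\partial_{Q'}(S)/2\), so \(\psi/2\le\mathsf c\le\psi\).
\end{proof}

The last lemma is a standard type of Hellinger process bound \cite[Chapter V]{JS}.

\begin{lemma}\label{lem:chain}
Let \(\mathbb A,\mathbb B\) be laws of a finite sequence, and let \(A_j,B_j\) be the conditional laws of its \(j\)th term given the past. If \(E_{\mathbb A}\sum_jH^2(A_j,B_j)\le\sigma\), then \(\TV(\mathbb A,\mathbb B)\le2\sigma^{1/3}\).
\end{lemma}
\begin{proof}
We may take \(0<\sigma<1\). Put \(\delta=\sigma^{2/3}\). Let \(\mathbb C\) use \(C_j=A_j\) while \(\sum_{i\le j}H^2(A_i,B_i)\le\delta\), and \(C_j=B_j\) afterwards. Markov's inequality gives \(\TV(\mathbb A,\mathbb C)\le\sigma/\delta\). The affinity of \(\mathbb C\) and \(\mathbb B\) is the mean of \(\prod_j(1-H^2(C_j,B_j)/2)\) under the law whose kernels are the normalized geometric means of \(C_j\) and \(B_j\). This product is always at least \(1-\delta/2\), so \(\TV(\mathbb C,\mathbb B)\le\sqrt\delta\).
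\end{proof}

\subsection{Proofs of Theorem \ref{thm:hellinger}, Theorem \ref{thm:strong}, Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:hellinger}]
We may assume \(D>0\). Let \(T=T(g)\) with \(g=(q-p)/(q+p/\eps)\). Then \(|g|\le1\) and
\[
k(E_Qg-E_Pg)=nmE_Pg^2+kE_Qg^2=D .
\]
By Lemma \ref{lem:T},
\begin{equation}\label{eq:moments}
E_0T=0,\qquad \Var_0T\le D,\qquad E_1T=D,\qquad \Var_1T\le8D .
\end{equation}
Cauchy--Schwarz gives \((E_1T-E_0T)^2\le2H^2(\PP_0,\PP_1)(E_0T^2+E_1T^2)\). Hence \(H^2(\PP_0,\PP_1)\ge D/(18+2D)\), and the lower bound follows from \(D\ge\sH\).

For the upper bound it suffices to show
\begin{equation}\label{eq:96}
H^2(\PP_0,\PP_1)\le96D .
\end{equation}
This is trivial if \(D>1/24\). Otherwise take \(\ell=\ell_0\) in Lemma \ref{lem:repair}. Then \(\theta\chi\le12D\le1/2\), so \(H^2(\PP_0,\widehat\PP)\le E_0\widehat Z^2-1\le24D\). Both \(Q\) and \(\widehat Q\) dominate \(\ell_0P/(1+\eta_0)\), so \(\TV(Q,\widehat Q)\le2\eta_0\). Coupling the \(k\) matched pairs gives \(H^2(\widehat\PP,\PP_1)\le4k\eta_0\le24D\). The triangle inequality proves (\ref{eq:96}).
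\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
\emph{Upper bound.} By (\ref{eq:moments}) and Chebyshev's inequality, rejecting when \(T>D/2\) gives \(\risk\le36/D\le36/\sH\).

For the bound in \(\Gamma\) we may assume \(\Gamma\le1/2\). Choose \(S=A\sqcup B\) with \(v=v(S)\le1/2\) and \(\partial_Q(S)+1/n\le2\Gamma v\). Then \(nv\ge1/(2\Gamma)\). Also \(|\mu(A)-\nu(B)|\le\partial_Q(S)\), so \(v/2\le\mu(A)\le3/4\). Let
\[
N=\sum_i\big(\mathbf 1_A(X_i)-\mu(A)\big)-\sum_j\big(\mathbf 1_B(Y_j)-\nu(B)\big),
\]
and reject when \(|N|\le\Gamma^{1/3}\sqrt{nv}\).

Under \(\PP_1\), we have \(E_1N^2\le k\partial_Q(S)+2(n-k)v\le4\Gamma nv\). The Type II error is therefore at most \(4\Gamma^{1/3}\). Under \(\PP_0\), given the \(Y_j\), the variable \(N\) is a shifted binomial with variance at least \(nv/8\). Its atoms have mass at most \(C/\sqrt{nv}\). The Type I error is thus at most \(C(\Gamma^{1/3}+(nv)^{-1/2})\), and \((nv)^{-1/2}\le\sqrt{2\Gamma}\).

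\medskip
\emph{Lower bound.} Put \(\phi=1/(2K)\). We have \(D\le4K\), and either \(1-k/n\ge\phi\) or \(\Phi\ge\phi\). By Lemma \ref{lem:repair}, it suffices to find \(\ell\) for which \(k\eta\), \(\theta\chi\) and \((1-\theta\widehat\rho^{\,2})^{-1}\) are bounded in terms of \(K\) once \(k\) is large. If \(1-k/n\ge\phi\), then \(\theta\le1-\phi\), and \(\ell=\ell_0\) works by Lemma \ref{lem:D}. So suppose that
\begin{equation}\label{eq:expand}
\partial_Q(S)\ge\phi\,v(S)-1/n\qquad\text{whenever }v(S)\le1/2 .
\end{equation}
We delete a set of volume \(O(1/n)\), after which the repaired law will have a spectral gap.

Let \(\mathcal F=\{S:v(S)\le\frac12,\ \partial_Q(S)\le\frac\phi2v(S)\}\). This family contains the empty set and is closed under increasing countable unions. By (\ref{eq:expand}), its members have \(v(S)\le2/(\phi n)\). Starting with \(S_1=\emptyset\), choose \(S_{j+1}\in\mathcal F\) containing \(S_j\), with volume within \(1/j\) of the supremum over such choices. Then \(S_*=\bigcup_jS_j=A_*\sqcup B_*\) lies in \(\mathcal F\), and no member of \(\mathcal F\) containing it has larger volume.

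Take \(\ell=\ell_0\mathbf 1_{A_*^c\times B_*^c}\). By Lemma \ref{lem:D},
\[
k\eta\le k\eta_0+2k\,v(S_*)\le24K+4/\phi,\qquad \theta\chi\le48K+1 .
\]
For large \(k\) we thus have \(v(S_*)\le1/4\) and \(\eta+1/n\le\phi/8\). We claim that
\begin{equation}\label{eq:claim}
(1+\eta)\,\partial_{\widehat Q}(S)\ge\frac\phi4\,v(S)\qquad\text{whenever }v(S)\le1/2 .
\end{equation}
If \(v(S)>1/4\), the left side is at least \(\partial_Q(S)-\eta\ge\phi v(S)-\phi/8\), as required.

If \(v(S)\le1/4\), write \(S=A\sqcup B\). Then \(\mu(A^c),\nu(B^c)\ge1/2\), so (\ref{eq:repair}) gives
\begin{equation}\label{eq:reroute}
(1+\eta)\,\partial_{\widehat Q}(S)\ge\partial_{\ell P}(S)+\frac12\int_Aa\,d\mu+\frac12\int_Bb\,d\nu .
\end{equation}
Let \(\mathcal E\) be the set of pairs \((x,y)\) with one coordinate in \(S\setminus S_*\) and the other outside \(S\cup S_*\). Then \(\partial_Q(S\cup S_*)\le\partial_Q(S_*)+Q(\mathcal E)\). Since \(v(S\cup S_*)\le1/2\), the maximality of \(S_*\) forces \(Q(\mathcal E)\ge\frac\phi2v(S\setminus S_*)\). The measure \(Q-\ell P\) has marginals \(a\mu\) and \(b\nu\), so
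\[
Q(\mathcal E)\le\partial_{\ell P}(S)+\int_{A\setminus A_*}a\,d\mu+\int_{B\setminus B_*}b\,d\nu .
\]
Also \(a=1\) on \(A_*\) and \(b=1\) on \(B_*\). The right side of (\ref{eq:reroute}) is therefore at least \(Q(\mathcal E)/2+v(S\cap S_*)\ge\frac\phi4v(S)\). This proves (\ref{eq:claim}).

Lemma \ref{lem:cheeger} now applies to \(\widehat Q\) with \(\psi\ge\phi/8\). It gives \(\widehat\rho\le1-\phi^2/2048\), which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) follows from Theorem \ref{thm:hellinger}, and part (b) from Theorem \ref{thm:strong} along subsequences.

If the condition in (c) holds, choose \(K_n\to\infty\) with \(Q(L\le K_nnm)\to0\). Reject when some \(L(X_i,Y_j)>K_nnm\). The Type I error is at most \(1/K_n\), and the Type II error vanishes.

If the condition fails, then \(Q(L\le Knm)\ge c>0\) along a subsequence for some \(K\). Take \(\ell=L\wedge Knm\). Then \(\eta\le1-c\) and \(\theta\chi\le Kk^2+1\). Since \(k\) is bounded, the first bound in (\ref{eq:second}) and (\ref{eq:risklower}) keep \(\risk\) away from zero.
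\end{proof}

\subsection{Proof of Theorem \ref{thm:risk}}
We may assume \(k\le n/4\), so that \(\eps\le1/4\). Put
\[
h=\eps(L-1),\qquad V(y)=\sum_{i=1}^nh(X_i,y),\qquad V'(y)=\sum_{i=2}^nh(X_i,y),\qquad \omega(x)=|x|\wedge x^2 .
\]
Thus \(W=1+V\) and \(V,V'\ge-1\). For \((X,Y)\sim\mu^n\otimes\nu\), we first show
\begin{equation}\label{eq:omega}
mE\,\omega(V(Y))+mE\,\omega(V'(Y))+nmE_P\,\omega(h)\le CD .
\end{equation}
Let \(b\) be given by (\ref{eq:repair}) for \(\ell_0\), and decompose
\[
V(Y)=\eps\sum_i\big(\ell_0(X_i,Y)-1+b(Y)\big)-u\,b(Y)+\eps\sum_i(L-\ell_0)(X_i,Y).
\]
Given \(Y\), the first sum has independent centered terms. Its second moment is at most \(n\eps^2E_P(\ell_0-1)^2\le12D/m\). Each of the other two terms has absolute mean at most \(u\eta_0\le6D/m\). Now use \(\omega(x+y+z)\le9(x^2+|y|+|z|)\). The same argument with \(n-1\) summands, or with one, gives the rest of (\ref{eq:omega}).

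\medskip
\emph{Step 1: a binomial number of pairs.} Let \(\widetilde\PP\) be the law (\ref{eq:H1}) with \(k\) replaced by \(k'\sim\Bin(m,u)\). Put \(\Delta=|k'-k|\) and \(k_-=k\wedge k'\), and note that \(E\Delta\le\sqrt k\).

Fix \(k'\) with \(1\le\Delta\le k\). A uniform matching of size \(k_-+\Delta\) consists of one of size \(k_-\) and a uniform matching of size \(\Delta\) on the remaining vertices. Given the first matching, comparing overlaps \(k\) and \(k'\) is the problem (\ref{eq:H0})--(\ref{eq:H1}) with parameters \((n-k_-,m-k_-,\Delta)\). Its sparsity satisfies
\[
\eps'=\frac{\Delta}{(n-k_-)(m-k_-)}\le4\eps .
\]
Indeed, this is immediate for \(k\le m/2\), and otherwise \(\eps'\le1/(n-k_-)\le2/n\le4\eps\). The value of \(D\) for this smaller problem is therefore at most \(4\Delta D/k\). By (\ref{eq:96}) and convexity,
\[
\TV(\PP_1,\widetilde\PP)\le \Pr(\Delta>k)+E\sqrt{384\Delta D/k}\le k^{-1/2}+C\sqrt D\,k^{-1/4}\to0 .
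\]

\emph{Step 2: partners drawn with replacement.} Under \(\widetilde\PP\), the \(Y_j\) can be generated in order. Each is matched with probability \(u\), to a uniformly chosen unused index. Let \(U\subset[n]\) be the set of unused indices before step \(j\), and let \(N=n-|U|\sim\Bin(j-1,u)\). The set \(U\) is independent of \(X\) and is uniform given its size. Given \(X\), \(U\) and the past, \(Y_j\) has law
\[
\nu_U=(1-u)\nu+\frac u{|U|}\sum_{i\in U}Q_{X_i}.
\]
By convexity of \(H^2\) and Lemma \ref{lem:chain}, we obtain \(\TV(\widetilde\PP,\PP_{\rm mix})\to0\) once we show that \(\sum_jEH^2(\nu_U,\nu_X)\to0\).

Let \(f\) and \(q_i\) be the densities of \(\nu_X\) and \(Q_{X_i}\) with respect to \(\nu+\nu_X\). The variance formula for sampling without replacement gives
\[
E\big[\chi^2(\nu_U\|\nu_X)\mid X,N\big]\le\frac{N}{(n-N)(n-1)}\cdot\frac{u^2}n\sum_{i=1}^n\int\frac{q_i^2}{f}.
\]
We have \(E[N/(n-N)]\le4k/n\). This is clear if \(m\le n/2\). Otherwise \(u\le2k/n\le1/2\), and \(N\) is dominated by a \(\Bin(n-1,u)\) variable. For that variable, the identity \(\binom{n-1}l\frac l{n-l}=\binom{n-1}{l-1}\) bounds the mean by \(u/(1-u)\). Consequently,
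\begin{equation}\label{eq:w}
\sum_{j=1}^mEH^2(\nu_U,\nu_X)\le\frac{4k}{n-1}\cdot k\,Ew,\qquad w=\frac{\eps q_1(Y)}{f(Y)}\le1,
\end{equation}
where \((X_1,Y)\sim Q\) is independent of \(X_2,\dots,X_n\).

We have \(\nu_X\ge(1-\eps+V')\nu\), and \(Q_{X_1}\) has \(\nu\)-density \(L(X_1,\cdot)\) where this is finite. So \(w\le2\eps L(X_1,Y)\) when \(L(X_1,Y)\le\tau\) and \(V'(Y)\ge-1/4\). Lemma \ref{lem:D} and (\ref{eq:omega}) now give
\[
k\,Ew\le kQ(L>\tau)+16kE\,\omega(V'(Y))+2\theta E_P\ell_0^2\le C(1+D).
\]
The sum in (\ref{eq:w}) is thus \(O(k/n)\). With Step 1, this proves \(\TV(\PP_1,\PP_{\rm mix})\to0\). The test in the theorem is the likelihood ratio test of \(\PP_0\) against \(\PP_{\rm mix}\), so its error sum is \(\risk+o(1)\).

\medskip
\emph{Step 3: independent factors.} The quantity \(E[1\wedge W_1\cdots W_m]\) is the optimal risk in the variant of \((\PP_0,\PP_{\rm mix})\) where each \(Y_j\) has its own independent copy of \(X\). We show that sharing \(X\) changes the risk by \(o(1)\).

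Fix \(\delta\in(0,1)\), and in both experiments replace \(\nu_X\) by \(\nu_X^\delta=\delta\nu+(1-\delta)\nu_X\). The part of \(\nu_X\) singular to \(\nu\) has expected mass at most \(u\eta_0\), and \((\sqrt{1+x}-1)^2\le\omega(x)\) for \(x\ge-1\). By convexity and (\ref{eq:omega}),
\[
mEH^2(\nu_X^\delta,\nu_X)\le\delta\,mEH^2(\nu,\nu_X)\le C\delta D .
\]
Each risk therefore changes by at most \(\sqrt{C\delta D}\). It suffices to compare the two risks for fixed \(\delta\).

Fix \(s\in(0,1)\), and put
\[
G(X)=m\int\big[(1+(1-\delta)V)^s-1\big]\,d\nu\in[-m,0].
\]
We claim that \(\Var G\to0\). Write the integrand as \(s(1-\delta)V+\varphi(V)\). On \([-1,\infty)\) we have \(|\varphi'(x)|\le C_\delta(|x|\wedge1)\), where \(C_\delta\) denotes constants depending only on \(\delta\).

For the linear part,
\[
m\int V\,d\nu=-\frac kn\sum_i\Big(1-\int L(X_i,\cdot)\,d\nu\Big).
\]
The summands are independent, lie in \([0,1]\), and have mean at most \(\eta_0\). The variance is therefore at most \(k^2\eta_0/n\le6Dk/n\).

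For the nonlinear part, put \(h_1=h(X_1,\cdot)\). Then
\[
|\varphi(V)-\varphi(V')|\le C_\delta|h_1|\big(|V'|\wedge1+|h_1|\wedge1\big).
\]
Because \(Q\) has marginals \(\mu,\nu\), almost everywhere we have \(m\int|h(x,\cdot)|\,d\nu\le2k/n\) and \(n\int|h(\cdot,y)|\,d\mu\le2\). The Efron--Stein inequality, followed by Cauchy--Schwarz with weight \(|h_1|\), gives
\begin{align*}
\Var\Big(m\int\varphi(V)\,d\nu\Big)&\le nE\Big(m\int|\varphi(V)-\varphi(V')|\,d\nu\Big)^2\\
&\le C_\delta\frac kn\cdot nm\,E\int\big(|h_1|\,\omega(V')+\omega(h_1)\big)\,d\nu\le C_\delta\frac kn\,D .
\end{align*}
The last step uses the independence of \(X_1\) and \(V'\), and (\ref{eq:omega}). This proves the claim.

Under the null, the \(s\)th moments of the two likelihood ratios are \(E(1+G/m)^m\) and \((1+EG/m)^m\). Their difference tends to zero, since \(x\mapsto(1+x/m)^m\) is \(1\)-Lipschitz on \([-m,0]\). Both likelihood ratios have mean at most one, so they are tight and their \(s\)th powers are uniformly integrable. Along any subsequence where both converge in law, the limits have equal moments of every order \(s\in(0,1)\). The limits then have the same law, by uniqueness of the Mellin transform. Each risk is the null expectation of the bounded continuous function \(1\wedge x\) of its likelihood ratio, so the risks differ by \(o(1)\). \qed

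\subsection{Proofs of Theorem \ref{thm:ldp} and Proposition \ref{prop:HC}}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Let \(Z_n=\log L/\log n\). Varadhan's lemma \cite[Theorem 4.3.1]{DZ} states that
\[
E_P\,n^{\varphi(Z_n)}=n^{\sup_t\{\varphi(t)-I(t)\}+o(1)}
\]
for every continuous \(\varphi\) such that \(E_P\,n^{\gamma\varphi(Z_n)}\le n^{O(1)}\) for some \(\gamma>1\). Take \(\varphi(t)=t\wedge(2t-1-\alpha+\kappa)\). The moment condition holds because \(\varphi(t)\le t\). Since \(\sK=kE_P[L\wedge\eps L^2]\),
\[
\frac{\log\sK}{\log n}\to\sup_t\min\Big\{\kappa-\big(I(t)-t\big),\ 2\Big(\kappa-\frac{1+\alpha+I(t)}2+t\Big)\Big\}.
\]
The expression minimized in \(\kappa^*\) is the larger of \(I(t)-t\) and \(\frac{1+\alpha+I(t)}2-t\). The limit is therefore positive if \(\kappa>\kappa^*\), and at most \(\kappa-\kappa^*\) if \(\kappa<\kappa^*\). Lemma \ref{lem:D} and Corollary \ref{cor:main} finish the proof.
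\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HC}]
By Lemma \ref{lem:T}, Chebyshev's inequality and a union bound, the Type I error is at most \(1/J\).

Put \(x_j=kQ(A_j)(1\wedge\eps2^j)\). Since \(\eps2^J\ge1\), a dyadic decomposition of \(L\) gives
\[
\sK=kE_Q[1\wedge\eps L]\le2+2\sum_{j=1}^Jx_j .
\]
Choose \(j\) maximizing \(x_j\), and write \(x=x_j\) and \(y=kQ(A_j)\). As \(\sH\le3\sK\), we have \(x/J^2\to\infty\). Also \(P(A_j)\le2^{-j}Q(A_j)\). For large \(n\), each of \(1\), \(y\) and \(nmP(A_j)\) is therefore at most \(y^2/x\).

By Lemma \ref{lem:T}, under \(\PP_1\) the statistic \(T(\mathbf 1_{A_j})\) has mean at least \(y/2\) and variance at most \(16y^2/x=o(y^2)\). Its rejection threshold is at most \(Jy\sqrt{2/x}=o(y)\). Chebyshev's inequality shows that the Type II error vanishes.
\end{proof}

\end{document}
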